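# A short proof that the Johnson filtration acts non-trivially on the homology of configuration spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bianchi and Stavrou proved that, in genus $g\ge2$, the $(n-1)$st Johnson subgroup acts non-trivially on the $n$th homology of the configuration space of $n$ ordered points in $\Sigma_{g,1}$. We give a short elementary proof, valid for all $g\ge 2$, all $n\ge1$ and all non-zero coefficient rings. The homology class is a product of $n$ disjoint circles, the mapping class pushes the boundary around a loop, and the only computation is one commutator of triangular matrices. We also obtain their theorem for closed surfaces.

## 1. Introduction

Let $\Sigma=\Sigma_{g,1}$ be a compact oriented surface of genus $g$ with one boundary circle, and let $\Gamma_{g,1}$ be its mapping class group. Let $\pi=\pi_1(\Sigma,*)$ with $*\in\partial\Sigma$, and put $\gamma_0\pi=\pi$ and $\gamma_{k+1}\pi=[\pi,\gamma_k\pi]$. The *Johnson subgroup* $J_{g,1}(k)$ is the kernel of the action of $\Gamma_{g,1}$ on $\pi/\gamma_k\pi$. Thus $J_{g,1}(0)=\Gamma_{g,1}$, and $J_{g,1}(1)$ is the kernel of the action on $H_1(\Sigma)$. Let $J_g(k)$ be the image of $J_{g,1}(k)$ in the mapping class group of the closed surface $\Sigma_g$. Write $F_n(X)$ for the space of ordered $n$-tuples of distinct points of $X$.

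We reprove both main results of Bianchi and Stavrou [BS]. Throughout, $R$ is any non-zero commutative ring.

**Theorem A.** *For $g\ge2$ and $n\ge1$, the group $J_{g,1}(n-1)$ acts non-trivially on $H_n(F_n(\Sigma_{g,1});R)$.*

**Theorem B.** *For $g\ge2$ and $n\ge1$, the group $J_{g+1}(n-1)$ acts non-trivially on $H_{n+1}(F_{n+1}(\Sigma_{g+1});R)$.*

### Previous work

The link between configuration spaces and the Johnson filtration goes back to Moriyama [Mo]. Bianchi, Miller and Wilson [BMW] showed that $J_{g,1}(n)$ acts trivially on $H_n(F_n(\Sigma))$, so Theorem A is sharp. The cases $n\le3$ of Theorem A are in [Bi, BMW], and Looijenga [L] treated three points on a closed surface.

The general proof in [BS] applies an iterated commutator of two bounding pair maps to the product of an $(n-2)$-torus with a genus two surface mapped into $F_2(\Sigma)$. The effect is detected by an intersection number. Computing that number takes several excisions and product decompositions, the action of Dehn twists on a fundamental groupoid, and a calculus of "contents" of words.

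Later work gives finer information by less elementary means. Looijenga and Stavrou [LS] study an equivariant map from a truncated group ring of $\pi_1(\Sigma_g)$ to $H^n(F_n(\Sigma))$, and Stavrou [S, Theorem A] determines its rational kernel on the deepest graded piece. Over $\mathbb Q$, this reduces Theorem A to a question about the image of the Johnson homomorphism. That route uses Moriyama's results, a presentation of $H^n(F_n(\Sigma))$ and symplectic representation theory. Dupont and Hain [DH] study the kernels of these actions using relative completion and Hodge theory.

### What is new

The contribution of this note is the proof, which rests on two choices.

1. **The cycle is a torus**, the product of $n$ disjoint curves. The intersection number is then an entry of a matrix representation of $\pi_1(\Sigma/\partial\Sigma)$.
2. **The mapping class pushes the boundary around a loop** (for $n\ge2$). It acts on $\pi_1(\Sigma/\partial\Sigma)$ by conjugation, so its effect is to conjugate a matrix.

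These choices remove the genus two cycle, the excisions, the groupoid computation and the calculus of contents. No result of the papers above is used.

We keep three ideas from [BS]: intersecting with configurations ordered along an arc (see also [Mo, BMW]), taking an iterated commutator of two Torelli elements, and adding a handle to treat closed surfaces. The representation in Section 3 is a matrix form of the Magnus expansion [Ma]. Its multiplicativity corresponds to that of the contents in [BS] and to the decomposition formula in [LS].

## 2. Three classical facts

We compose paths from left to right and write $[u,v]=uvu^{-1}v^{-1}$. Mapping classes are represented by diffeomorphisms that are the identity near $\partial\Sigma$. Let $S=\Sigma/\partial\Sigma$, a closed surface based at the collapsed boundary. The group $\Gamma_{g,1}$ acts on $\pi_1(S)$.

**(F1) Centrality** [A]. We have $[J_{g,1}(1),J_{g,1}(k)]\subset J_{g,1}(k+1)$ for all $g$ and all $k\ge1$.

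**(F2) Pushing the boundary** ([Bir]; [FM, §4.2]). For each $u\in\pi_1(S)$ there is an element $P_u\in J_{g,1}(1)$ that acts on $\pi_1(S)$ by $v\mapsto uvu^{-1}$.

To construct $P_u$, cap $\Sigma$ with a disc, slide the disc around $u^{-1}$ back to its initial position, and extend this motion to an isotopy of the capped surface. The final diffeomorphism fixes the disc pointwise and induces the stated conjugation. Its restriction to $\Sigma$ lies in $J_{g,1}(1)$, because conjugation is trivial on $H_1(S)\cong H_1(\Sigma)$.

**(F3) Intersection numbers.** Let $M$ be an oriented $2n$-manifold and $Y\subset M$ an oriented $n$-submanifold, both without boundary, with $Y$ closed as a subset. Poincaré duality gives a linear map $H_n(M;R)\to R$, written $x\mapsto Y\cdot x$. On the class of a compact oriented $n$-submanifold $T$ without boundary and transverse to $Y$, it counts the points of $Y\cap T$ with signs.

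An orientation-preserving diffeomorphism $f$ of $M$ satisfies $f(Y)\cdot f_*x=Y\cdot x$. Hence
$$
f(Y)\cdot T-Y\cdot T=\pm1\quad\Longrightarrow\quad f_*[T]\ne[T]\ \text{ in }H_n(M;R).\tag{1}
$$

We apply this to $M=F_n(\mathring\Sigma)$, where $\mathring\Sigma$ is the interior of $\Sigma$. The inclusion $M\subset F_n(\Sigma)$ is equivariant and is a homotopy equivalence. We orient $M$ so that $(\xi_1,\dots,\xi_n,\eta_1,\dots,\eta_n)$ is a positive basis whenever each $(\xi_i,\eta_i)$ is a positive basis in the $i$th factor.

## 3. The intersection number is a matrix entry

Let $c_1,\dots,c_n$ be disjoint oriented simple closed curves in $\mathring\Sigma$. Their product is an oriented torus
$$T=c_1\times\dots\times c_n\subset M.$$

An *arc* is a smooth embedding $d\colon[0,1]\to\Sigma$ that meets $\partial\Sigma$ exactly at its endpoints, transversely. It defines an element of $\pi_1(S)$, also written $d$. It also defines a submanifold
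$$Y_d=\{(d(t_1),\dots,d(t_n)):0<t_1<\dots<t_n<1\}\subset M,$$
oriented by the coordinates $t_i$. This is closed in $M$, being a component of the closed subset $F_n(d\cap\mathring\Sigma)$. For a diffeomorphism $\phi$ of $\Sigma$ we have $\phi(Y_d)=Y_{\phi d}$ as oriented manifolds.

Let $e_{ij}$, for $0\le i,j\le n$, be the matrix units of size $n+1$. Choose disjoint annular neighbourhoods of the $c_i$ in $\mathring\Sigma$. Map $S$ to a wedge of $n$ circles by sending the $i$th annulus $c_i\times[0,1]$ onto the $i$th circle $[0,1]/\{0,1\}$, and everything else to the wedge point. Sending the generator of the $i$th circle to $1+e_{i-1,i}$ gives a homomorphism
$$\rho\colon\pi_1(S)\to GL_{n+1}(\mathbb Z).$$
Explicitly, if a based loop $d$ crosses $c_{i_1},\dots,c_{i_m}$ transversely, in this order and with signs $\varepsilon_1,\dots,\varepsilon_m$, then
$$\rho(d)=(1+\varepsilon_1e_{i_1-1,i_1})\cdots(1+\varepsilon_me_{i_m-1,i_m}).\tag{2}$$
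Here a crossing is positive if the tangent vectors of $d$ and $c_i$, in this order, form a positive basis. The circles of the wedge are oriented accordingly.

**Lemma.** *For every arc $d$, the number $Y_d\cdot T$ equals the corner entry $\rho(d)_{0n}$.*

*Proof.* After an ambient isotopy of $d$, which changes neither side, we may assume that $d$ is transverse to the $c_i$. Then $Y_d$ is transverse to $T$. A point of $Y_d\cap T$ is a choice of crossing times $t_1<\dots<t_n$ with $d(t_i)\in c_i$. Its sign is the product of the signs of these crossings.

Now expand (2). Each term corresponds to a subsequence of the crossings. The term contributes to the $(0,n)$ entry exactly when its matrix units are $e_{01},e_{12},\dots,e_{n-1,n}$ in this order, that is, when the chosen crossings are with $c_1,\dots,c_n$ in this order. It then contributes the product of their signs. So the two counts agree. ∎

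## 4. Proof of Theorem A

By (1), Theorem A follows from the next statement.

**Proposition.** *For $g\ge2$ and $n\ge1$, there are disjoint curves $c_1,\dots,c_n$, an arc $d$ and an element $\phi\in J_{g,1}(n-1)$ such that*
$$Y_{\phi d}\cdot T-Y_d\cdot T=\pm1.$$

*Proof.* Write $\Sigma$ as a boundary connected sum of $g$ one-holed tori. In the first torus choose a simple closed curve $a$ and an arc $\alpha$ of $\Sigma$ that cross once. In the second choose $b$ and $\beta$ likewise, disjoint from $a\cup\alpha$.

If $n=1$, take $c_1=b$ and $d=\beta$, and let $\phi$ be the Dehn twist about a curve in the second torus that crosses each of $b$ and $\beta$ once. It changes the algebraic intersection number of $\beta$ with $b$ by $\pm1$, as required. From now on let $n\ge2$.

*The curves.* Take $d=\alpha$. Let $c_1,\dots,c_{n-1}$ be parallel copies of $a$, numbered and oriented so that $\alpha$ crosses $c_{n-1},\dots,c_1$ in this order, positively. Let $c_n=b$, oriented so that $\beta$ crosses it positively. Put
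$$A=1+e_{01}+e_{12}+\dots+e_{n-2,n-1},\qquad B_k=1+e_{kn}\quad(0\le k\le n-1).$$
By (2),
$$\rho(\alpha)=(1+e_{n-2,n-1})\cdots(1+e_{01})=A,\qquad\rho(\beta)=B_{n-1}.$$
For $1\le k\le n-1$ we have $Ae_{kn}=e_{kn}+e_{k-1,n}$ and $e_{kn}A=e_{kn}$. Therefore $AB_kA^{-1}=B_{k-1}B_k$, that is,
$$[A,B_k]=B_{k-1}.\tag{3}$$

*The mapping class.* Put
$$w=[\alpha,[\alpha,\dots,[\alpha,\beta]\dots]],\qquad \phi=[P_\alpha,[P_\alpha,\dots,[P_\alpha,P_\beta]\dots]],$$
where $\alpha$ occurs $n-2$ times in each expression. For $n=2$ this means $w=\beta$ and $\phi=P_\beta$. By (F1) and (F2), the element $\phi$ lies in $J_{g,1}(n-1)$ and acts on $\pi_1(S)$ as conjugation by $w$.

*The computation.* Applying (3) $n-2$ times gives $\rho(w)=B_1$. Applying it once more gives
$$\rho(\phi\alpha)=B_1AB_1^{-1}=[A,B_1]^{-1}A=B_0^{-1}A=A-e_{0n}.$$
By the Lemma, $Y_\alpha\cdot T=0$ and $Y_{\phi\alpha}\cdot T=-1$. ∎

## 5. Proof of Theorem B

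Take $c_1,\dots,c_n$, $d$ and $\phi$ as constructed in the Proposition. Glue a one-holed torus $\Sigma'$ to $\Sigma$ along the boundary to form $\Sigma_{g+1}$, and extend diffeomorphisms of $\Sigma$ by the identity.

The extension of $\phi$ lies in $J_{g+1}(n-1)$. For $n=1$ there is nothing to check. For $n\ge2$, remove an open disc from the interior of $\Sigma'$ to obtain $\Sigma_{g+1,1}$. The extensions of $P_\alpha$ and $P_\beta$ act trivially on
$$H_1(\Sigma_{g+1,1})\cong H_1(\Sigma_{g+1})=H_1(\Sigma)\oplus H_1(\Sigma').$$
By (F1), their iterated commutator $\phi$ lies in $J_{g+1,1}(n-1)$.

Close up $d$ to an oriented simple closed curve $\ell=d\cup d'$, using a non-separating arc $d'$ in $\Sigma'$. Choose an oriented simple closed curve $c_{n+1}$ in the interior of $\Sigma'$ that $d'$ crosses exactly once, positively, at a point $q$. Put
$$\hat T=T\times c_{n+1}\subset F_{n+1}(\Sigma_{g+1}).$$
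Let $Z_\ell$ be the set of configurations $(z_1,\dots,z_{n+1})$ whose points lie on $\ell$ in this cyclic order. It is a component of $F_{n+1}(\ell)$, so it is an $(n+1)$-submanifold that is closed in $F_{n+1}(\Sigma_{g+1})$. Orient it as an open subset of $\ell^{n+1}$, and orient the ambient space by the convention of Section 2.

At a point of $Z_\ell\cap\hat T$ we must have $z_{n+1}=q$ and $z_1,\dots,z_n\in d$. The cyclic order condition then says exactly that $z_1,\dots,z_n$ occur in this order along $d$. Thus $Z_\ell\cap\hat T=(Y_d\cap T)\times\{q\}$, with the same signs.

The same holds for $\phi\ell=\phi d\cup d'$, once $\phi$ is isotoped in $\Sigma$ to make $\phi d$ transverse to the $c_i$. Hence
$$\phi(Z_\ell)\cdot\hat T-Z_\ell\cdot\hat T=Y_{\phi d}\cdot T-Y_d\cdot T=\pm1 .$$
By (1), $\phi$ moves the class of $\hat T$ in $H_{n+1}(F_{n+1}(\Sigma_{g+1});R)$. ∎
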